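\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mbc}{\mathbb C}
\newcommand{\mbp}{\mathbb P}
\newcommand{\mbq}{\mathbb Q}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mco}{\mathcal O}
\newcommand{\mca}{\mathcal A}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Calabi--Yau double coverings by a branch cut]
{Calabi--Yau double coverings of singular varieties and their Hodge numbers by a branch cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
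\subjclass[2020]{14J32, 14J45, 14E20}

\begin{abstract}
We give short proofs of N.-H. Lee's theorems on the existence and the Hodge number $h^{1,1}$ of Calabi--Yau double coverings of varieties with singularities of type $\frac12(1,\dots,1)$. A branch cut replaces the semistable degeneration and the Clemens--Schmid sequence, and no singularity is resolved. As an application, we recover the invariants of the coverings of Takagi's $\mbq$-Fano 3-folds.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A connected complex projective manifold $X$ of dimension $n$ is called \emph{Calabi--Yau} if $K_X=0$ and $h^i(\mco_X)=0$ for $0<i<n$. In \cite{Le1}, N.-H. Lee obtained such manifolds as double coverings of odd-dimensional varieties $Y$ with singularities of type $\frac12(1,\dots,1)$. His main result has two parts: the covering exists (Theorem \ref{exist}), and its Hodge number $h^{1,1}$ can be read off from an anticanonical divisor of $Y$ (Theorem \ref{hodge}). Applied to the $\mbq$-Fano 3-folds of H. Takagi \cite{Ta}, it gave 18 new Calabi--Yau 3-folds with Picard number one. The construction has since been used in \cite{Le3}, \cite{Le4} and \cite{McSc}. In this note we give simpler proofs of both parts, in all odd dimensions and with no positivity assumption on $-K_Y$.

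Most of the work in \cite{Le1} goes into the formula for $h^{1,1}$. There the covering is degenerated inside a Seifert $\mathbb G_m$-bundle. The family is made semistable by a blow-up, a contraction and another blow-up. Then the Clemens--Schmid sequence and several Mayer--Vietoris sequences are applied. We use the same pencil of divisors, but only in order to cut $X$ along one real hypersurface. Ehresmann's theorem and the cohomology sequence of a closed subset then give an exact sequence for the anti-invariant cohomology of $X$ in every degree (Proposition \ref{cut}), and the formula is its degree two part. This is the new step of the note.

For the existence, we work on $Y$ itself. This removes the blow-up, the contraction and the induction on multiples of the exceptional divisor used in \cite{Le1}. In the last section we deduce the invariants of the coverings of Takagi's 3-folds (Theorem \ref{fano}), without Riemann--Roch on singular varieties and without going through Takagi's list.

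We fix some notation. Varieties are complex, irreducible and non-empty. A singularity is of type $\frac12(1^{[n]})$ if it is analytically isomorphic to the germ $(\mbc^n,0)/\pm1$. The cohomology of a topological space has rational coefficients unless others are shown, and $h^i(Y)=\dim H^i(Y)$. If an involution acts on a vector space $V$, then $V^+$ and $V^-$ are its eigenspaces, and their elements are called \emph{even} and \emph{odd}.

The model for our argument is the covering
$$\mbp^1\ra\mbp^1,\qquad t\mapsto t^2 .$$
The circle $\mbr\cup\{\infty\}$ cuts the source into two half-planes. The involution $t\mapsto -t$ exchanges them and reverses the circle. Each half-plane is a copy of $\mbp^1\setminus\{0\}$ with the slit $(0,\infty]$ removed. The slit is a half-open interval, so it is invisible to cohomology with compact supports. In Section \ref{sechodge} we pull this picture back to $X$ by an odd rational function.

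\section{Construction of the Calabi--Yau covering}

The following is Theorem 1.1 of \cite{Le1}. We use the standard cyclic covering attached to a Weil divisor (see \cite[\S2.4]{KoMo}). It is the variety that \cite[Proposition 2.2]{Le1} describes inside a Seifert bundle. For $n=3$, equation \eqref{hi} below is obtained on resolutions in the proof of \cite[Lemma 2.1]{Le4}.

\begin{theorem}\label{exist}
Let $n$ be odd and let $Y$ be a projective variety of dimension $n$ whose singular points are all of type $\frac12(1^{[n]})$. Let $S\in|-2K_Y|$ be a smooth $(n-1)$-fold. Then $Y$ has a double covering $\pi:X\ra Y$, with branch locus $S\cup\Sing(Y)$, such that $X$ is a smooth projective variety and $K_X=0$. If $h^i(\mco_Y)=0$ for $0<i<n$, then $X$ is Calabi--Yau.
\end{theorem}

\begin{proof}
Let $\omega_Y=\mco_Y(K_Y)$ be the sheaf of $n$-forms that are regular on the smooth locus, and let $s\in H^0(Y,\mco_Y(-2K_Y))$ be an equation of $S$. Put
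$$\mca=\mco_Y\oplus\omega_Y,\qquad \alpha\cdot\beta=s\alpha\beta\in\mco_Y\quad\text{for }\alpha,\beta\in\omega_Y,$$
and $X=\Spec_Y\mca$. The map $\pi:X\ra Y$ is finite, so $X$ is projective. It is the quotient by the involution $\iota$ that acts as $-1$ on $\omega_Y$. We describe it in analytic charts.

At a smooth point of $Y$, take coordinates $y_i$ and write $s=f(y)\,dy^{-2}$, where $dy=dy_1\wedge\dots\wedge dy_n$. Let $w$ be the function on $X$ given by $dy\in\mca$. Then $X=\{w^2=f(y)\}$, which is smooth and branched along $S$.

At a singular point, use the chart $(\mbc^n,0)/\pm1$ with coordinates $x_i$. Since $n$ is odd, $dx$ is odd. By Hartogs' theorem, $\mco_Y$ consists of the even functions, $\omega_Y$ consists of the forms $g\,dx$ with $g$ odd, and $s=u\,dx^{-2}$ with $u$ even. A smooth Cartier divisor contains no singular point of $Y$, so $u(0)\ne0$ and $u=v^2$ for an even unit $v$. Hence
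$$h+g\,dx\longmapsto h+vg$$
is an algebra isomorphism from $\mca$ onto the ring of all functions on $(\mbc^n,0)$. Thus $\pi$ is here the quotient map $\mbc^n\ra\mbc^n/\pm1$.

So $X$ is smooth and has the stated branch locus. It is connected, because each component maps onto $Y$ and a point of $S$ has only one preimage.

A rational $n$-form $\eta\ne0$ on $Y$ is a rational section of $\mca$, so it defines an odd rational function $\hat\eta$ on $X$. Consider the odd $n$-form $\Omega=\pi^*\eta/\hat\eta$. In the first chart it equals $dy/w$. This has no zeros or poles: near a point where $w=0$ and, say, $\partial f/\partial y_1\neq0$, it equals $2(\partial f/\partial y_1)^{-1}dw\wedge dy_2\wedge\dots\wedge dy_n$. These charts cover $X$ outside codimension two, so $K_X=\dv(\Omega)=0$.

Finally, Serre duality on $X$ says that $(a,b)\mapsto\int_X a\wedge b\wedge\Omega$ is a perfect pairing of $H^i(\mco_X)$ with $H^{n-i}(\mco_X)$. As $\Omega$ is odd, it makes $H^i(\mco_X)^-$ dual to $H^{n-i}(\mco_X)^+$. Since $H^j(\mco_X)^+=H^j(\mco_Y)$ for all $j$, we get
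\begin{equation}\label{hi}
h^i(\mco_X)=h^i(\mco_Y)+h^{n-i}(\mco_Y),
\end{equation}
and the last assertion follows.
\end{proof}

\section{Hodge numbers of the covering}\label{sechodge}

If $S$ is ample and $n\geq3$, the Lefschetz hyperplane theorem embeds $H^2(X)$ in the cohomology of the ramification divisor, and so $H^2(X)^-=0$. This is well known (for a smooth base, compare \cite{Cy} and \cite[\S1.2]{LePi}). Without ampleness that argument is not available. The general case is the subject of Theorem 2.1 of \cite{Le1}, which we now state.

\begin{theorem}\label{hodge}
Let $X$ be a Calabi--Yau covering as in Theorem \ref{exist}, with $n\ge3$. Let $D\in|-K_Y|$ be a variety with the following properties.
\begin{enumerate}
\item $\Sing(D)=\Sing(Y)$, and these points are of type $\frac12(1^{[n-1]})$ on $D$.
\item The scheme $C=S\cap D$ is a smooth $(n-2)$-dimensional variety.
\item $h^1(\mco_D)=0$.
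\end{enumerate}
Then $h^{1,1}(X)=2h^2(Y)-k$, where $k$ is the rank of $H^2(Y)\ra H^2(D)$.
\end{theorem}

In (2), the variety $C$ is connected and non-empty. The statement in \cite{Le1} only says that $C$ is smooth. Its proof uses connectedness when it counts one new class for the blow-up along $C$, and the formula is false without it (Remark \ref{conn}).

Let $R=\pi^{-1}(S)$ and $T=\pi^{-1}(D)$, as reduced divisors. The involution fixes $R$ pointwise, and the isomorphism $R\simeq S$ identifies $R\cap T$ with $C$. Put $T^\circ=T\setminus C$. If $\delta$ is an equation of $D$, then $\delta/s$ is a rational section of $\omega_Y$. It defines an odd rational function $\varphi$ on $X$ with $\varphi^2=\delta^2/s$. Hence $\dv(\varphi)=T-R$, and we have a morphism
$$\varphi:X\setminus C\ra\mbp^1,\qquad \varphi\circ\iota=-\varphi,\qquad \varphi^{-1}(0)=T^\circ,\qquad\varphi^{-1}(\infty)=R\setminus C .$$

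We first trivialize $\varphi$ over an arc from $0$ to $\infty$. We use Ehresmann's theorem for pairs (\cite[\S3]{Lam}): if $Z\ra B$ is a proper submersion whose restriction to a closed submanifold $Z'$ is also a submersion, then the pair $(Z,Z')$ is locally trivial over $B$.

\begin{lem}\label{triv}
After multiplying $\delta$ by a non-zero constant, there is a homeomorphism
$$\Phi:T^\circ\times[0,\infty]\ra\varphi^{-1}([0,\infty])$$
with $\varphi(\Phi(x,t))=t$ and $\Phi(x,0)=x$.
\end{lem}

\begin{proof}
We claim that $T$ is smooth. Away from the branch locus it is \'etale over the smooth part of $D$. Along $C$ it is smooth because its equation cuts out the smooth divisor $C$ on $R$. Over a singular point $p$ of $Y$ we have $\delta=g\,dx^{-1}$ with $g$ odd, and $T=\{g=0\}$. The ideal of $D$ consists of the products of $g$ with odd functions. If $g$ had no linear term, these would vanish to order at least four, and so would lie in the square of the maximal ideal of $\mco_{Y,p}$. Then $D$ would have the same embedding dimension at $p$ as $Y$, namely $\binom{n+1}2$. But a point of type $\frac12(1^{[n-1]})$ has embedding dimension $\binom n2$. This proves the claim.

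The pencil $T_t=\dv(\varphi-t)+R$ has the smooth members $T_0=T$ and $T_\infty=R$. So only finitely many members are singular, and their parameters lie in $\mbc^*$. After rescaling $\delta$, none of these parameters is a positive real number. Let
$$Z=\{(x,t)\in X\times\mbp^1: x\in T_t\},\qquad Z'=C\times\mbp^1 .$$
Ehresmann's theorem applies to $(Z,Z')$ over the set of $t$ with $T_t$ smooth. Hence the pair is trivial over the arc $[0,\infty]$. It remains to note that $Z\setminus Z'$ is the graph of $\varphi$.
\end{proof}

For a closed subset $F$ of a locally compact space $A$, recall the exact sequence of cohomology with compact supports
\begin{equation}\label{les}
\cdots\ra H^{i-1}_c(F)\ra H^i_c(A\setminus F)\ra H^i_c(A)\ra H^i_c(F)\ra\cdots .
\end{equation}
All our spaces are semialgebraic. For them $H^i_c(A\setminus F)=H^i(A,F)$ when $A$ is compact, and $H^i_c(A)^+=H^i_c(A/\iota)$ when $\iota$ acts on $A$.

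\begin{prop}\label{cut}
There is an exact sequence
$$\cdots\ra H^{i-2}(D,C)\ra H^i(Y,D)\ra H^i(X)^-\ra H^{i-1}(D,C)\ra\cdots .$$
\end{prop}

\begin{proof}
Let $M=\varphi^{-1}(\mbr)$ and let $U$ be the preimage of the open upper half-plane. Then
$$X\setminus R=U\sqcup\iota U\sqcup M .$$
The required sequence is the odd part of \eqref{les} for $A=X\setminus R$ and $F=M$. We identify its three terms.

\emph{The whole space.} Since $\iota$ fixes $R$ pointwise, $H^*(R)^-=0$. So \eqref{les} gives
$$H^i_c(X\setminus R)^-=H^i(X)^- .$$

\emph{The cut.} Extend $\Phi$ to negative values by $\Phi(x,-t)=\iota\Phi(\iota x,t)$. This identifies $M$ with $T^\circ\times\mbr$, on which $\iota$ acts by $(x,t)\mapsto(\iota x,-t)$. The group $H^*_c(\mbr)$ is one-dimensional, sits in degree one, and is odd under $t\mapsto-t$. By the K\"unneth formula,
$$H^i_c(M)^-=H^{i-1}_c(T^\circ)^+=H^{i-1}_c(D\setminus C)=H^{i-1}(D,C).$$

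\emph{The two sheets.} Let $G=\varphi^{-1}((0,\infty])$, a closed subset of $X\setminus T$. Every $\iota$-orbit in $X\setminus T$ has exactly one point in $U\sqcup G$, because $\varphi$ is odd and $\varphi^{-1}(\infty)$ is fixed pointwise. The map $\pi$ is open and closed. Therefore $Y\setminus D$ is the disjoint union of an open copy of $U$ and a closed copy of $G$. By Lemma \ref{triv}, $G\simeq T^\circ\times(0,\infty]$. A half-open interval has $H^*_c=0$, so $H^*_c(G)=0$. Now \eqref{les} gives
\[
H^i_c(U\sqcup\iota U)^-=H^i_c(U)=H^i_c(Y\setminus D)=H^i(Y,D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
We have $D=T/\iota$ with $T$ smooth and projective. The even part of the Hodge decomposition of $H^1(T,\mbc)$ gives $h^1(D)=2h^1(\mco_D)=0$. Since $C$ and $D$ are connected and non-empty, it follows that $H^0(D,C)=H^1(D,C)=0$. So Proposition \ref{cut} and the sequence of the pair $(Y,D)$ give
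$$H^2(X)^-\simeq H^2(Y,D)\simeq\ker\bigl(H^2(Y)\ra H^2(D)\bigr).$$
This has dimension $h^2(Y)-k$, while $H^2(X)^+=H^2(Y)$. As $h^2(\mco_X)=0$, we conclude that $h^{1,1}(X)=h^2(X)=2h^2(Y)-k$.
\end{proof}

The two remarks below are not needed for the proofs.

\begin{remark}
Splitting the base of a pencil into two hemispheres goes back to Lefschetz (see \cite{Lam}). A picture close to our two sheets is the doubling construction of M. Doi and N. Yotsutani \cite{DoYo}. They build Calabi--Yau 3-folds by gluing two copies of the complement of a smooth anticanonical $K3$ surface in a smooth 3-fold, and they compute the Betti numbers of the result.
\end{remark}

\begin{remark}\label{conn}
Lemma \ref{triv} and Proposition \ref{cut} do not use that $C$ is connected or non-empty. If $C$ is smooth with $c\geq0$ components, the same argument, together with $H^1(X)=0$, gives
$$h^{1,1}(X)=2h^2(Y)-k+(c-1)-\rk\bigl(H^1(D,C)\ra H^3(Y,D)\bigr),$$
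where the last map is the one in Proposition \ref{cut}.

The correction can be non-zero. Let $Y\subset\mbp^2\times\mbp^2$ be a general hypersurface of bidegree $(1,3)$ and let $q:Y\ra\mbp^2$ be the first projection, so that $-K_Y=q^*\mco(2)$. Let $D$ and $S$ be the preimages of a general conic and a general quartic. They are smooth and connected, $D$ is a $K3$ surface of bidegree $(2,3)$ in $\mbp^1\times\mbp^2$, and $C$ consists of eight smooth fibers of $q$. By the Lefschetz theorem, $h^1(\mco_Y)=h^2(\mco_Y)=0$ and $h^2(Y)=k=2$. On the other hand, $X$ maps onto the double plane branched along the quartic, whose second Betti number is $8$. Hence $h^{1,1}(X)\ge8$, whereas $2h^2(Y)-k=2$.
\end{remark}

\section{Coverings of Takagi's $\mbq$-Fano 3-folds}

Let $Y$ be a projective 3-fold such that:
\begin{enumerate}
\item[(a)] $\Sing(Y)$ consists of $N$ points of type $\frac12(1,1,1)$;
\item[(b)] $K_Y$ generates $\Cl(Y)$, and $-2K_Y$ is very ample;
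\item[(c)] some $D\in|-K_Y|$ is a $K3$ surface with ordinary double points at $\Sing(Y)$ and no other singularities.
\end{enumerate}
These are the properties of Takagi's examples (\cite[II, Corollary 3.4]{Ta}) from which \cite[\S3]{Le1} starts. As there, choose a smooth $S\in|-2K_Y|$ that meets $D$ transversally. By the Kawamata--Viehweg vanishing theorem, $h^i(\mco_Y)=0$ for $i>0$. So the covering $X$ of Theorem \ref{exist} is a Calabi--Yau 3-fold.

The next statement contains Theorem 3.2 of \cite{Le1}. That theorem describes $\Pic(X)$ modulo torsion and excludes the case $(-K_Y^3,N)=(4,4)$, which was settled later in \cite{Le2}. Here no case has to be set apart. We write $e$ for the topological Euler number.

\begin{theorem}\label{fano}
Let $H=-\pi^*K_Y$. Then:
\begin{enumerate}
\item $H$ is ample and $\Pic(X)=\mbz H$, so $h^{1,1}(X)=1$.
\item $H^3=-2K_Y^3$.
\item $H\cdot c_2(X)=48-3N-2K_Y^3$.
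\item $e(X)=2e(Y)+4K_Y^3+2N-48$.
\item $h^{1,2}(X)=25-e(Y)-2K_Y^3-N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\pi$ is finite of degree two, $H$ is ample and (2) holds. The Hurwitz formula $0=K_X=\pi^*K_Y+R$ gives $R\sim H$.

By the Lefschetz hyperplane theorem (\cite[Theorem 3.1.17]{Laz}), the restriction map from $\Pic(X)=H^2(X,\mbz)$ to $H^2(R,\mbz)$ is injective. Hence $\iota$ acts trivially on $\Pic(X)$. For a very ample divisor $L$, it therefore acts on the projective space $|L|$, and it fixes some member. An invariant divisor has the form $\pi^*B+mR$, with $B$ a Weil divisor on $Y$ and $m\in\mbz$. By (b), its class lies in $\mbz H$. Very ample classes generate $\Pic(X)$, so (1) follows.

We have $e(D)=24-N$ by (c), and $e(C)=-S^2\cdot D=4K_Y^3$ by adjunction. The double covering $T\ra D$ is branched along $C$ and $N$ points. By Lemma \ref{triv}, $R\setminus C$ is homeomorphic to $T\setminus C$. So
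$$e(R)=e(T)=2e(D)-e(C)-N=48-3N-4K_Y^3 .$$
The normal bundle sequence of $R\subset X$ gives $H\cdot c_2(X)=e(R)-H^3$, which is (3). Counting sheets gives $e(X)=2e(Y)-e(R)-N$, which is (4). Finally $h^{1,2}(X)=h^{1,1}(X)-e(X)/2$, which is (5).
\end{proof}

Substituting the values of $-K_Y^3$, $N$ and $e(Y)$ listed in \cite[Table 1]{Le1} gives the invariants of the 18 Calabi--Yau 3-folds found there. For example, $(-K_Y^3,N,e(Y))=(25/2,\,1,\,-2)$ gives
$$(H^3,\,H\cdot c_2(X),\,e(X))=(25,\,70,\,-100).$$

\end{document}
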